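\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\ah}{{\mathfrak a}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\gK}{{\mathcal K}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\esi}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
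\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GR}[2]{{\mathsf{#1}}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Hypercomplex structures and the cascade]{Hypercomplex structures on reductive Lie algebras and the Kostant cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex reductive Lie algebra and $\gK$ its Kostant cascade. By a theorem of Joyce, the compact real form of $\g$ has a hypercomplex structure if $\rk\g-2\#\gK$ is a non-negative multiple of $4$. We prove that otherwise no real form of $\g$ has one, and we obtain a similar criterion for complex product structures. In particular, a real semisimple Lie group with a left-invariant hypercomplex structure has only simple factors of type $\GR{A}{2n}$. We also construct such a structure on $SL_{4k+1}(\BR)$.
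\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\noindent
Let $\g$ be a complex reductive Lie algebra and $\g_0$ a real form of $\g$. An operator $A$ on $\g_0$ with $A^2=\pm1$ is {\it integrable\/} if both of its eigenspaces in $\g$ are subalgebras. A pair of anticommuting integrable operators $(I,J)$ is a {\it hypercomplex structure\/} if $I^2=J^2=-1$, and a {\it complex product structure\/} if $I^2=-J^2=-1$. These are the left-invariant hypercomplex and para-hypercomplex structures on the corresponding Lie group. Our subject is the problem of determining the reductive Lie algebras that carry them.

For compact Lie algebras, the answer is classical. Let $\gK$ be the Kostant cascade of $\g$. Set
\[
   \delta(\g)=\rk\g-2\#\gK ,
\]
where the rank includes the dimension of the centre. Spindel, Sevrin, Troost and Van Proeyen~\cite{sstv} and Joyce~\cite{joyce} constructed a hypercomplex structure on the compact form whenever $\delta(\g)$ is a non-negative multiple of $4$. All invariant hypercomplex structures on compact groups arise from this construction, see~\cite{bgp,dt}.

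The converse part depends on the fact that an invariant complex structure on a compact group is given by a subalgebra lying between a Borel subalgebra and its nilradical. Snow~\cite{snow} proved a regularity theorem of this kind for non-compact groups of inner type, but regularity fails already for $\fsl_3(\BR)$. Complex product structures were introduced by Andrada and Salamon~\cite{as}. The closest work on non-compact simple algebras is that of Andrada, Garrone and Tolcachier~\cite{agt}. They use a classification of the complex structures on $\fsl_3(\BR)$ to show that this algebra is not hypercomplex. They also construct a complex product structure on $\fsl_{2n+1}(\BR)$ and a hypercomplex structure on $\fsl_{2n+1}(\BC)$. To the best of our knowledge, no obstruction valid for all real forms was known.

We prove that the cascade provides the complete obstruction at the level of $\g$.

\begin{thm}  \label{thm:A}
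Let $\g$ be a complex reductive Lie algebra.
\begin{itemize}
\item[\sf (i)] Some real form of $\g$ has a hypercomplex structure if and only if $\delta(\g)\in\{0,4,8,\dots\}$.
\item[\sf (ii)] Some real form of $\g$ has a complex product structure if and only if $\delta(\g)\in\{0,2,4,\dots\}$.
\end{itemize}
\end{thm}

The new part is the inequality $\delta(\g)\ge0$. No regularity or solvability assumption is made on the subalgebras involved. For semisimple algebras, this gives the following.

\begin{thm}  \label{thm:B}
Let $\g_0$ be a real semisimple Lie algebra.
\begin{itemize}
\item[\sf (i)] If $\g_0$ has a hypercomplex or a complex product structure, then every simple ideal of $\g_0$ is isomorphic to $\mathfrak{su}(p,q)$ with $p+q$ odd, $\fsl_{2n+1}(\BR)$, or $\fsl_{2n+1}(\BC)$.
\item[\sf (ii)] The algebras $\mathfrak{su}(p,q)$ with $p+q$ odd, $\fsl_{2n+1}(\BC)$, and $\fsl_{4k+1}(\BR)$ have hypercomplex structures.
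\end{itemize}
\end{thm}

Thus the hypercomplex semisimple Lie algebras without ideals $\fsl_{4k+3}(\BR)$ are classified. This covers all complex semisimple algebras regarded as real ones. Among the simple algebras, we do not decide the series $\fsl_{4k+3}(\BR)$, $k\ge1$. In part {\sf (ii)}, only the series $\fsl_{4k+1}(\BR)$ is claimed to be new.

Our starting point is the study of the cascade element $x_\gK$ by Panyushev~\cite{p22}. Both kinds of structures yield a linear family of subalgebras $\q_t\subset\g$, $t\in\BP^1$, which we call a pencil (Section~\ref{sect:prelim}). In Section~\ref{sect:exist}, we move a subalgebra by the $SL_2$ with characteristic $2x_\gK$. The symmetry of the spectrum of $x_\gK$ about $1/2$ says precisely that the resulting family is linear. This recovers Joyce's structures.

The converse amounts to finding the cascade in an arbitrary pencil. In Section~\ref{sect:levi}, we attach an element $\eta\in\g$ to any decomposition $\g=\q\oplus\q'$ into two subalgebras. Like the Ooms element in~\cite[Section\,5]{p22}, it comes from an open orbit and turns out to be semisimple. Moreover, the decomposition induces a global factorisation of the centraliser $L$ of $\eta$. In Section~\ref{sect:ineq}, we apply this to two nearby members of a pencil. The symmetry that exchanges them acts on the characters of $L$ as the product of the cascade reflections. Its trace equals $\delta(\g)$, and the linearity of the pencil makes this trace non-negative. Real semisimple algebras are treated in Section~\ref{sect:real}.

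\underline{Main notation}. Throughout, $G$ is a connected reductive group with Lie algebra $\g$. We identify $\g$ and $\g^*$ using the Killing form of $[\g,\g]$, extended by a non-degenerate rational form on the centre. Then
\begin{itemize}
\item[--] $\g=\ut\oplus\te\oplus\ut^-$ is a triangular decomposition and $\Delta^+$ is the set of roots of $\ut$;
\item[--] $w_0$ is the longest element of the Weyl group;
\item[--] $V_\lambda$ is the simple $G$-module with highest weight $\lambda$;
\item[--] for a connected algebraic group $H$ with character group $X(H)$, we set $Y(H)=\Hom(X(H),\BQ)$.
\end{itemize}

\section{Preliminaries on pencils and the Kostant cascade}
\label{sect:prelim}

\noindent
The cascade $\gK=\{\beta_1,\dots,\beta_m\}$ is obtained by taking the highest roots of the irreducible components of the root system, passing to the roots orthogonal to them, and repeating. Its elements are strongly orthogonal. The {\it cascade element\/} is $x_\gK=\frac12\sum_i\beta_i^\vee$, so that $\beta_i(x_\gK)=1$. Let $\te_\gK$ be the span of the $\beta_i^\vee$ and $\te_\gK^\perp$ its orthogonal complement in $\te$. We need two facts.

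\textbullet\ \ The element $w_0$ is the product of the reflections in $\beta_1,\dots,\beta_m$, see~\cite[Prop.\,1.10]{ko12}. Hence $w_0=-1$ on $\te_\gK$ and $w_0=1$ on $\te_\gK^\perp$, and
\begin{equation}  \label{eq:trace}
    \tr(w_0\vert_\te)=\delta(\g).
\end{equation}

\textbullet\ \ The set $\Delta^+\setminus\gK$ splits into pairs $\{\gamma,\beta_i-\gamma\}$, and the values of $x_\gK$ on each pair add up to $1$, see~\cite[Sections\,3 and\,5]{p22}. Hence
\begin{equation}  \label{eq:magic}
    \sum_{\gamma\in\Delta^+}\gamma(2x_\gK)=\dim\ut+m ,
\end{equation}
and $\dim\ut+m$ is even. It follows that $\dim\g=2(\dim\ut+m)+\delta(\g)\equiv\delta(\g)\pmod 4$.

For semisimple $\g$, Eq.~\eqref{eq:trace} shows that $-\delta(\g)$ is the number of simple roots fixed by $-w_0$. These numbers are listed in Table~\ref{table:delta}.

\begin{table}[ht]
\caption{The numbers $-\delta(\g)$ for the simple Lie algebras}  \label{table:delta}
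\begin{tabular}{c|cccccccccc}
$\g$ & $\GR{A}{2n}$ & $\GR{A}{2n-1}$ & $\GR{B}{n},\GR{C}{n}$ & $\GR{D}{2n}$ & $\GR{D}{2n+1}$ & $\GR{E}{6}$ & $\GR{E}{7}$ & $\GR{E}{8}$ & $\GR{F}{4}$ & $\GR{G}{2}$\\ \hline
$-\delta(\g)$ & $0$ & $1$ & $n$ & $2n$ & $2n-1$ & $2$ & $7$ & $8$ & $4$ & $2$
\end{tabular}
\end{table}

\begin{df}
A {\it pencil\/} in $\g$ is a linear isomorphism $\g\simeq U\otimes E$, where $U=\BC^2$, such that $\q_t:=t\otimes E$ is a subalgebra for every line $t\in\BP(U)=\BP^1$.
\end{df}

\begin{lm}  \label{lm:dictionary}
\leavevmode
\begin{itemize}
\item[\sf (i)] A hypercomplex or complex product structure on a real form of $\g$ yields a pencil in $\g$.
\item[\sf (ii)] Let $\{\q_t\}$ be a pencil and $c$ the conjugation of $\g$ relative to $\g_0$. If $c(\q_t)=\q_{-1/\bar t}$ for all $t$, then $\g_0$ is hypercomplex. If $c(\q_t)=\q_{\bar t}$ for all $t$, then $\g_0$ has a complex product structure.
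\item[\sf (iii)] A pencil in $\g$ yields a hypercomplex structure on the underlying real Lie algebra of $\g$.
\end{itemize}
\end{lm}
\begin{proof}
{\sf (i)} The operators $I,J$ make $\g$ a module over $\mathrm{Mat}_2(\BC)$. Hence $\g=U\otimes E$, and their four eigenspaces are $\q_t$ for four different values of $t$. For $t=\BC u$, the condition $[\q_t,\q_t]\subset\q_t$ is given by homogeneous equations of degree $3$ in $u$. Therefore it holds for all $t$.

{\sf (ii)}, {\sf (iii)} Let $J_{t,s}$ be equal to $1$ on $\q_t$ and to $-1$ on $\q_s$. The operators $J_{0,\infty}$, $J_{1,-1}$ and $J_{i,-i}$ pairwise anticommute and have zero Nijenhuis tensor. The pair $(iJ_{0,\infty},\,iJ_{1,-1})$ proves {\sf (iii)}. In the first case of {\sf (ii)}, this pair commutes with $c$. In the second case, so does the pair $(iJ_{i,-i},\,J_{0,\infty})$.
\end{proof}

\begin{lm}  \label{lm:degree}
Let $\mathcal Q$ be a subbundle of the trivial bundle $\g\times\BP^1$ whose fibres are subalgebras. Suppose that two of the fibres are complementary in $\g$ and $\deg\mathcal Q=-\rk\mathcal Q$. Then the fibres form a pencil.
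\end{lm}
\begin{proof}
Write $\mathcal Q$ as a sum of line bundles. Their degrees are non-positive, and a summand of degree $0$ would give a non-zero vector lying in all fibres. Hence $\mathcal Q\simeq\co(-1)\otimes E$. The embedding of $\mathcal Q$ is then given by a linear map $U\otimes E\to\g$, which is bijective because two fibres are complementary.
\end{proof}

\section{The pencil associated with the cascade element}
\label{sect:exist}

\noindent
The following is Joyce's construction, written in terms of $x_\gK$.

\begin{prop}  \label{prop:joyce}
Suppose that $\delta(\g)=0$. Then the split form of $\g$ has a complex product structure and the compact form is hypercomplex. More generally, let $c$ be the compact conjugation preserving $\te$, and let $d$ be an element of the maximal torus such that $\Ad(d)^2=1$ and $\beta(d)=1$ for all $\beta\in\gK$. Then the real form defined by $\Ad(d)\circ c$ is hypercomplex.
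\end{prop}
\begin{proof}
The $\fsl_2$-subalgebras corresponding to the roots of $\gK$ commute. Their diagonal gives a homomorphism $SL_2\to G$ with characteristic $2x_\gK$, and its Weyl element acts as $w_0$. We normalise the root vectors so that the split and compact conjugations induce the standard ones on $SL_2$.

Since $\delta(\g)=0$, there is a real isomorphism $\varphi:\te_\gK\to\te_\gK^\perp$. For $\zeta\in\BC^*$, set
\[
   \ah=\{x+\zeta\varphi(x)\mid x\in\te_\gK\},\qquad \q_0=\ah\oplus\ut .
\]
Then $\te=\ah\oplus w_0\ah$. The Borel subgroup of $SL_2$ normalises $\q_0$, so the $SL_2$-translates of $\q_0$ form a bundle $\mathcal Q$ over $\BP^1$. The fibres $\q_0$ and $\q_\infty=w_0\ah\oplus\ut^-$ are complementary. By~\eqref{eq:magic},
\[
   -\deg\mathcal Q=\tr(\ad 2x_\gK\vert_{\q_0})=\dim\ut+m=\dim\q_0 .
\]
Hence $\{\q_t\}$ is a pencil, by Lemma~\ref{lm:degree}.

If $\zeta=1$, then the split conjugation takes $\q_t$ to $\q_{\bar t}$. If $\zeta=i$, then $c(\ah)=w_0\ah$, so that $c(\q_0)=\q_\infty$ and $c(\q_t)=\q_{-1/\bar t}$. Finally, $\Ad(d)$ preserves $\q_0$ and commutes with our $SL_2$, hence it preserves each $\q_t$. It remains to apply Lemma~\ref{lm:dictionary}{\sf (ii)}.
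\end{proof}

Since $\delta([\g,\g])\le0$, an algebra with $\delta(\g)\ge0$ is the direct sum of an algebra with $\delta=0$ and an abelian algebra of dimension $\delta(\g)$. This proves the ``if'' parts of Theorem~\ref{thm:A}. The congruence conditions are necessary, because $\delta(\g)\equiv\dim\g\pmod4$. By Lemma~\ref{lm:dictionary}{\sf (i)}, it remains to show that the existence of a pencil implies $\delta(\g)\ge0$.

\section{The Levi subalgebra associated with a decomposition of $\g$}
\label{sect:levi}

\noindent
Let $\g=\q\oplus\q'$ be an arbitrary decomposition into a vector space sum of two subalgebras. They need not be algebraic. Let $\pr:\g\to\q$ be the projection along $\q'$, and define $\eta\in\g^*\simeq\g$ by
\[
   \eta(x)=\tr(\pr\circ\ad x).
\]
Since $\g$ is unimodular, interchanging $\q$ and $\q'$ replaces $\eta$ with $-\eta$. For instance, if $\q=\te\oplus\ut$ and $\q'=\ut^-$, then $\eta$ is the sum of the positive roots.

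\begin{thm}  \label{thm:levi}
\leavevmode
\begin{itemize}
\item[\sf (i)] The element $\eta$ is $G$-conjugate to a dominant weight $\nu\in\te$. In particular, its centraliser $L$ is a Levi subgroup of $G$.
\item[\sf (ii)] For every $l\in L$, one has $\el=(\q'\cap\el)\oplus\Ad(l)(\q\cap\el)$, where $\el=\mathrm{Lie}\,L$.
\end{itemize}
\end{thm}
\begin{proof}
{\bf 1$^o$}. Consider the regular function $\Phi(g)=\det(\pr\circ\Ad(g)\vert_\q)$ on $G$. We have $\Phi(1)=1$ and $d_1\Phi=\eta$. Moreover, $\Phi(g)\ne0$ if and only if $\g=\q'\oplus\Ad(g)\q$. Since $\pr$ identifies $\q$ with $\g/\q'$,
\begin{equation}  \label{eq:semi}
   \Phi(\exp(y')\,g\exp(y))=e^{\eta(y')+\eta(y)}\Phi(g)\qquad(y\in\q,\ y'\in\q').
\end{equation}
In particular, $\eta$ vanishes on $[\q,\q]$ and on $[\q',\q']$.

The products $\exp(y')\exp(y)$ fill a neighbourhood of $1$. Hence any regular function satisfying~\eqref{eq:semi} with $n\eta$ in place of $\eta$ is a multiple of $\Phi^n$. The components of $\Phi^n$ in $\BC[G]=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$ satisfy this equation, so only one of them is non-zero. For $n=1$, we obtain $\Phi(g)=\langle u',gu\rangle$, where $u\in V_\nu$, $u'\in V_\nu^*$, and
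\begin{equation}  \label{eq:uu}
   yu=\eta(y)u,\qquad \langle u',y'w\rangle=\eta(y')\langle u',w\rangle
   \qquad(y\in\q,\ y'\in\q',\ w\in V_\nu).
\end{equation}

Let $v\in V_\nu$ be a highest weight vector and $v^*\in V_\nu^*$ the weight vector with $\langle v^*,v\rangle=1$. Let $u_n$ and $u'_n$ be the projections of $u^{\otimes n}$ and $u'^{\otimes n}$ to the Cartan components $V_{n\nu}$ and $V_{n\nu}^*$. Since $\langle gv^*,u\rangle^n=\langle(gv^*)^{\otimes n},u_n\rangle$, we have $u_n\ne0$. Likewise, $u'_n\ne0$. Thus $\langle u'_n,gu_n\rangle$ is a non-zero component of $\Phi^n$. It is therefore equal to $\Phi^n$, and $\langle u'_n,u_n\rangle=1$. Set
\[
   F(g)=\langle u',gv\rangle\,\langle gv^*,u\rangle .
\]
Let $G_c$ be a maximal compact subgroup of $G$ and $\omega$ the invariant holomorphic volume form on $G$ with $\int_{G_c}\omega=1$. The Schur orthogonality relations for $V_{n\nu}$ give
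\begin{equation}  \label{eq:moments}
   \int_{G_c}F^n\omega=\frac{1}{\dim V_{n\nu}}\qquad(n\ge1).
\end{equation}

{\bf 2$^o$}. If $F(g)\ne0$, let $a_g\in\g^*$ be the logarithmic derivative of $x\mapsto F(\exp(x)g)$ at $0$. Fix a Hermitian norm on $\g$. We claim that $\inf_g|a_g|=0$. (Critical values are detected from integrals of powers in a similar spirit in~\cite{dk}.)

Assume that $|a_g|\ge b>0$ for all such $g$. Let $x_g\in\g$ be the shortest vector with $a_g(x_g)=-1$. It depends smoothly on $g$, and $|x_g|\le1/b$. Take a smooth function $\psi:\BR\to[0,1]$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. The vector field $g\mapsto\psi(|F(g)|)\,x_g\cdot g$ is smooth on $G$ and bounded in a right-invariant metric, hence it is complete. Along its flow, $\log|F|$ decreases at the rate $\psi(|F|)$. In finite time, the flow therefore moves $G_c$ to a compact cycle on which $|F|\le1/2$. Since the forms $F^n\omega$ are closed, the integrals~\eqref{eq:moments} are $O(2^{-n})$. This is impossible, for $\dim V_{n\nu}$ is a polynomial in $n$.

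{\bf 3$^o$}. We have $a_g=\xi'_g-\xi_g$, where
\[
   \xi'_g(x)=\frac{\langle u',xgv\rangle}{\langle u',gv\rangle},\qquad
   \xi_g(x)=\frac{\langle gv^*,xu\rangle}{\langle gv^*,u\rangle}.
\]
By~\eqref{eq:uu}, $\xi_g=\eta$ on $\q$ and $\xi'_g=\eta$ on $\q'$. Hence $\xi'_g-\eta=a_g\circ\pr$. By part {\bf 2$^o$}, there is a sequence $g_i$ with $\xi'_{g_i}\to\eta$.

The orbit $G{\cdot}[v]\subset\BP(V_\nu)$ is compact. Passing to a subsequence, we may write $[g_iv]=[h_iw]$, where $w=gv$ for some $g\in G$ and $h_i\to1$. The function $f(h)=\langle u',hw\rangle$ is not identically zero, and its logarithmic derivatives $\xi'_{g_i}$ at the points $h_i$ are bounded. Near a zero of $f$, the {\L}ojasiewicz gradient inequality gives $|df|\ge C|f|^{\vartheta}$ with $C>0$ and $\vartheta<1$. Hence $f(1)\ne0$, and in the limit
\[
   \eta(x)=\langle u',xw\rangle/\langle u',w\rangle\qquad(x\in\g).
\]
Let $\mathfrak p$ be the stabiliser of the line $\BC v$ and $\mathfrak n$ its nilradical. We see that $\Ad(g)^{-1}\eta$ and $\nu$ agree on $\mathfrak p$. That is, $\Ad(g)^{-1}\eta\in\nu+\mathfrak n$. Since $\ad\nu$ is invertible on $\mathfrak n$, all elements of $\nu+\mathfrak n$ are conjugate to $\nu$. This proves {\sf (i)}.

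{\bf 4$^o$}. The algebra $\el$ is the kernel of the form $(x,y)\mapsto\eta([x,y])$. Both $\q$ and $\q'$ are isotropic for this form, and therefore $\el=(\q\cap\el)\oplus(\q'\cap\el)$.

Take $l\in L$ with $\Phi(l)\ne0$. Since $l$ fixes $\eta$, Eq.~\eqref{eq:semi} shows that the logarithmic derivative of $x\mapsto\Phi(\exp(x)l)$ at $0$ agrees with $\eta$ on $\q'$ and on $\Ad(l)\q$. Hence it is equal to $\eta$. By {\sf (i)}, $\eta\vert_\el$ is the differential of a character of the connected group $L$. Thus $\Phi\vert_L$ coincides with this character and has no zeros. Consequently, $\q'\cap\Ad(l)\q=0$ for all $l\in L$, and {\sf (ii)} follows by counting dimensions.
\end{proof}

\section{The cascade inequality}
\label{sect:ineq}

\begin{thm}  \label{thm:ineq}
If a complex reductive Lie algebra $\g$ has a pencil, then $\rk\g\ge2\#\gK$.
\end{thm}

The proof occupies this section. We first set up two infinitely near members of the pencil.

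Write $\q_t=(u_0+tu_1)\otimes E$, where $\{u_0,u_1\}$ is a basis for $U$, and regard $\q_t$ as a subalgebra of $\g\otimes\BC(t)$. Let $Q$ be the smallest algebraic subgroup of $G$ over $\BC(t)$ whose Lie algebra $\hat\q$ contains $\q_t$. It is connected, and $[\hat\q,\hat\q]=[\q_t,\q_t]$ by Chevalley's theorem~\cite[\S7]{borel}. In particular, $Q$ normalises $\q_t$. Over a finite extension $\mathbb F$ of $\BC(t)$, we have $Q/(Q,Q)\simeq\mathbb G_m^a\times\mathbb G_a^b$. Let
\[
   \pi=(\pi^m,\pi^u):\hat\q\to\mathbb F^a\oplus\mathbb F^b
\]
be the differential of the quotient map. Its kernel lies in $\q_t$. Choose a basis $z_1,\dots,z_j$ for a complement to $\q_t$ in $\hat\q$. There is a linear map $\rho:\mathbb F^{a+b}\to\mathbb F^j$ such that $\rho\pi(\q_t)=0$ and the vectors $\rho\pi(z_i)$ form the standard basis. Extend $\pi$ linearly to $\g\otimes\mathbb F$ in any way, so that it is given by a matrix.

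The field $\mathbb F$ is the function field of a curve. Choose a point of this curve at which $t$ is finite, the covering of $\BP^1$ is unramified, and all entries of $\pi,\rho,z_1,\dots,z_j$ are regular. After a shift of $t$, we obtain an embedding $\mathbb F\subset\BC(\!(t)\!)$ under which these entries lie in $\BC[\![t]\!]$.

Set $O=\BC[\![\esi]\!]$ and let $\Bbbk$ be an algebraic closure of $\BC(\!(\esi)\!)$. The substitutions $t=\pm\esi$ yield objects $Q_\pm$, $\hat\q_\pm$, $\q_\pm$, $\pi_\pm$, $\rho_\pm$, $z_{i,\pm}$ over $\Bbbk$, and
\[
   \g\otimes\Bbbk=\q_+\oplus\q_- .
\]
Extend $\esi\mapsto-\esi$ to an automorphism $\tau$ of $\Bbbk$. It interchanges the objects with opposite signs. As an abstract field, $\Bbbk$ is isomorphic to $\BC$. Hence Theorem~\ref{thm:levi} holds over $\Bbbk$, and algebraic statements over $\Bbbk$ can be proved by topological means.

Let $S$ be the identity component of $Q_+\cap Q_-$. Its Lie algebra $\es=\hat\q_+\cap\hat\q_-$ has dimension $2j$. The map $(\pi_+,\pi_-)$ is injective on $\es$, because its kernel lies in $\q_+\cap\q_-$. Hence $S$ is commutative, and it is the product of a torus $S^m$ and a unipotent group $S^u$. Consequently,
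\[
   (\pi_+,\pi_-)(\es)=(M\otimes\Bbbk)\oplus R ,
\]
where $M\subset\BQ^a\oplus\BQ^a$ is the isomorphic image of $Y(S)$ and $R\subset\Bbbk^b\oplus\Bbbk^b$ is the image of $\mathrm{Lie}\,S^u$. The action of $\tau$ on $Y(S)$ corresponds to the flip of the two copies of $\BQ^a$. Let $M^\pm$ be the $(\pm1)$-eigenspaces of the flip in $M$. Let $R_\pm$ be the two projections of $R$ to $\Bbbk^b$. They are interchanged by $\tau$, and so have the same dimension.

\begin{lm}  \label{lm:trace}
One has \ {\sf (i)} $\dim M^+-\dim M^-=\delta(\g)$ \ and \ {\sf (ii)} $R=R_+\oplus R_-$.
\end{lm}
\begin{proof}
{\bf 1$^o$}. Let $\eta$, $\nu$ and $L$ be attached to the decomposition $\q_+\oplus\q_-$ by Theorem~\ref{thm:levi}. Then $\tau(\eta)=-\eta$, so $L$ is $\tau$-stable. The group $S$ normalises $\q_+$ and $\q_-$. Hence it fixes $\eta$, and $S\subset L$.

Let $H_\pm$ be the identity component of $Q_\pm\cap L$. The group $H=H_-\times H_+$ acts on $L$ by $(h_-,h_+){\cdot}l=h_-lh_+^{-1}$. By Theorem~\ref{thm:levi}{\sf (ii)}, all orbits are open, so the action is transitive. The identity component of the stabiliser of $1$ is $S$.

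{\bf 2$^o$}. As in Onishchik's theory of factorisations~\cite{on}, we use the homotopy sequence of the fibration $H\to L$. For a connected algebraic group, the rational fundamental group is $Y(\cdot)$, the second homotopy group vanishes, and the third rational homotopy group is the space $D(\cdot)$ with basis the simple factors of a Levi subgroup. Homomorphisms act on $D$ through their Dynkin indices. Since $D(S)=0$, we obtain an isomorphism and an exact sequence
\[
   D(H_-)\oplus D(H_+)\xrightarrow{\ \sim\ }D(L),\qquad
   0\to Y(S)\to Y(H_-)\oplus Y(H_+)\to Y(L)\to0 .
\]
In both cases, the map to the $L$-term is the difference of the maps induced by the inclusions $H_\pm\subset L$. These maps are defined algebraically, and $\tau$ interchanges $H_-$ and $H_+$. Thus $\tau$ has trace zero on both direct sums, and it anticommutes with the difference maps. It follows that
\begin{itemize}
\item[(a)] $\tau$ has trace zero on $D(L)$, i.e., it fixes no simple factor of $L$;
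\item[(b)] $\tr(\tau\vert_{Y(S)})=\tr(\tau\vert_{Y(L)})$.
\end{itemize}

{\bf 3$^o$}. Write $\eta=\Ad(g)\nu$ with $g\in G(\Bbbk)$, and let $L_0$ be the centraliser of $\nu$. The element $n=g^{-1}\tau(g)$ takes $\nu$ to $-\nu$. Since $\nu$ is dominant, $w_0\nu=-\nu$ and $n\in w_0L_0$. If $L$ is identified with $L_0$ by means of $g$, then $\tau$ acts as $l\mapsto n\tau(l)n^{-1}$. The group $L_0$ is defined over $\BC$, which is fixed by $\tau$. Hence $\tau$ acts on $Y(L)$ and on the set of simple factors of $L$ in the same way as $w_0$ acts on the corresponding objects for $L_0$.

Now $\te$ is the direct sum of the centre of $\el_0$ and the Cartan subalgebras of the simple factors. By (a), $w_0$ permutes the latter without fixed points. Therefore $\tr(\tau\vert_{Y(L)})=\tr(w_0\vert_\te)$. Together with (b) and~\eqref{eq:trace}, this proves {\sf (i)}.

{\bf 4$^o$}. A linear form on $\Bbbk^b\oplus\Bbbk^b$ is given by a pair of homomorphisms $\alpha_\pm:Q_\pm\to\mathbb G_a$. Suppose that it vanishes on $R$. Then the homomorphism
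\[
   \alpha:H\to\mathbb G_a,\qquad \alpha(h_-,h_+)=\alpha_-(h_-)+\alpha_+(h_+),
\]
is trivial on $S$, and hence on the whole stabiliser of $1$. It descends to a regular function $f$ on $L$ such that $f(h{\cdot}l)=f(l)+\alpha(h)$.

Assume that $\alpha\ne0$. Then it maps some one-parameter unipotent subgroup of $H$ isomorphically onto $\mathbb G_a$, so that $L\simeq\mathbb A^1\times f^{-1}(0)$. Here $f^{-1}(0)$ is a smooth affine variety of dimension $\dim L-1$. By the Andreotti--Frankel theorem, $L$ has no homology in degree $\dim L$. But $L$ retracts onto a compact connected Lie group of real dimension $\dim L$. A contradiction!

Thus $\alpha=0$. Since $S\subset H_\pm$, each of $\alpha_+$ and $\alpha_-$ vanishes on $S$. Hence every linear form vanishing on $R$ also vanishes on $R_+\oplus R_-$, which proves {\sf (ii)}.
\end{proof}

So far, we have only used that $\q_+$ and $\q_-$ are complementary. The linearity of the pencil enters in the next assertion.

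\begin{lm}  \label{lm:linear}
One has $j\le\dim M^++\dim R_+$.
\end{lm}
\begin{proof}
Every element of $\esi\,\g\otimes O$ is a sum $x_++x_-$ with $x_\pm\in\q_\pm\cap(\g\otimes O)$. Indeed, for $e_0,e_1\in E\otimes O$,
\[
   2\esi(u_0\otimes e_0+u_1\otimes e_1)=(u_0+\esi u_1)\otimes(\esi e_0+e_1)+(u_0-\esi u_1)\otimes(\esi e_0-e_1).
\]
Apply this to $z_{i,+}-z_{i,-}$. We obtain the elements
\[
   y_i=z_{i,+}-x_+=z_{i,-}+x_-\ \in\ \es\cap(\g\otimes O),\qquad i=1,\dots,j .
\]
The vectors $\rho_+\pi_+(y_i)$ form the standard basis and $\rho_+$ has entries in $O$. Hence the vectors $\pi_+(y_i)\in O^{a+b}$ are linearly independent modulo $\esi$.

On the other hand, $\pi_+\equiv\pi_-\pmod\esi$. Therefore the pair $(\pi^m_+(y_i),\pi^m_-(y_i))\in M\otimes O$ is fixed by the flip modulo $\esi$, and its reduction lies in $M^+\otimes\BC$. Also, $\pi^u_+(y_i)$ lies in $R_+\cap O^b$, whose image in $\BC^b$ has dimension at most $\dim R_+$. Thus the reductions of the $\pi_+(y_i)$ lie in a space of dimension at most $\dim M^++\dim R_+$.
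\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
By Lemma~\ref{lm:trace}{\sf (ii)},
\[
   2j=\dim\es=\dim M^++\dim M^-+2\dim R_+ .
\]
Lemma~\ref{lm:linear} then gives $\dim M^+\ge\dim M^-$. By Lemma~\ref{lm:trace}{\sf (i)}, this means that $\delta(\g)\ge0$.
\end{proof}

This also completes the proof of Theorem~\ref{thm:A}.

\section{Real semisimple Lie algebras}
\label{sect:real}

\noindent
The pencils of Section~\ref{sect:exist} consist of solvable subalgebras. For the split forms of type $\GR{A}{4k}$, we use subalgebras with a large Levi factor instead.

\begin{prop}  \label{prop:split}
The Lie algebra $\fsl_{4k+1}(\BR)$ is hypercomplex for every $k\ge1$.
\end{prop}
\begin{proof}
Set $n=2k$ and $V=(U\otimes\BC^n)\oplus\BC$. For $t\in\BP(U)$, let $W_t=t\otimes\BC^n$ and $W'_t=W_t\oplus\BC$. Define
\[
   \q_t=\{x\in\fsl(V)\mid xV\subset W'_t,\ xW_t\subset W_t\}.
\]
This is a subalgebra of dimension $(n+1)^2+n^2-1=2n(n+1)=\frac12\dim\fsl(V)$.

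For $s\ne t$, use the decomposition $V=W_t\oplus\BC\oplus W_s$. Then $\q_t$ consists of the block upper triangular matrices with zero last diagonal block, and $\q_s$ consists of the block lower triangular matrices with zero first diagonal block. A traceless matrix in both spaces is zero. Hence $\q_s$ and $\q_t$ are complementary.

Without the trace condition, the bundle with fibres $\q_t$ is an extension of $\mathrm{End}(W)$ by $\Hom(V/W,W')$. Here $W'\simeq\co(-1)^n\oplus\co$ and $V/W\simeq\co(1)^n\oplus\co$, so the degree is $-2n(n+1)$. The trace maps this bundle onto $\co$, so passing to its kernel does not change the degree. By Lemma~\ref{lm:degree}, $\{\q_t\}$ is a pencil.

Since $n$ is even, both $U$ and $\BC^n$ have quaternionic structures. Their tensor product, together with the conjugation of $\BC$, is a real structure on $V$ that takes $W_t$ to $W_{-1/\bar t}$ and $W'_t$ to $W'_{-1/\bar t}$. The corresponding real form of $\fsl(V)$ is $\fsl_{4k+1}(\BR)$, and Lemma~\ref{lm:dictionary}{\sf (ii)} applies.
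\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
{\sf (i)} The function $\delta$ is additive over ideals. By Theorem~\ref{thm:ineq} and Table~\ref{table:delta}, all simple ideals of $\g_0\otimes\BC$ are of type $\GR{A}{2n}$. The real simple algebras with this property are those listed.

{\sf (ii)} For $\fsl_{2n+1}$, the cascade consists of the roots $\esi_i-\esi_{2n+2-i}$, $1\le i\le n$. Apply Proposition~\ref{prop:joyce} with $d=\mathrm{diag}(d_1,\dots,d_n,1,d_n,\dots,d_1)$, where $d_i=\pm1$. This yields all the algebras $\mathfrak{su}(p,q)$ with $p+q=2n+1$. The case of $\fsl_{2n+1}(\BC)$, which is due to~\cite{agt}, follows from Lemma~\ref{lm:dictionary}{\sf (iii)}. The remaining case is Proposition~\ref{prop:split}.
\end{proof}

\begin{rmk}
(1) A left-invariant structure descends to the quotient by any discrete subgroup acting on the left. Hence every cocompact lattice $\Gamma\subset SL_{4k+1}(\BR)$ gives a compact hypercomplex manifold $\Gamma\backslash SL_{4k+1}(\BR)$.

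(2) Theorem~\ref{thm:ineq} concerns only the complexification, so it cannot distinguish the real forms of $\fsl_{2n+1}(\BC)$. The algebra $\fsl_3(\BR)$ is not hypercomplex by~\cite{agt}, and the proof of Proposition~\ref{prop:split} breaks down for odd $n$. We do not know whether $\fsl_{4k+3}(\BR)$ is hypercomplex for some $k\ge1$.
\end{rmk}

\end{document}
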